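\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nf}{\mathcal{N}}
\newcommand{\ew}{\lambda}
\newcommand{\ra}{\rightarrow}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Context-free rewriting and autostackable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brittenham, Hermiller and Holt showed that a group is autostackable if it
has a prefix-closed asynchronously automatic structure, and that
autostackability is equivalent to having a synchronously regular bounded
convergent prefix-rewriting system. We prove one characterization that
contains both results and needs no hypothesis of prefix closure,
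boundedness or synchrony: a group is autostackable if and only if
multiplication of normal forms by generators is computed by a terminating
recursion with context-free rules. In particular, every convergent
prefix-rewriting system whose rules are accepted by a finite transducer
defines an autostackable group. The characterization fails for
context-sensitive rules. Indeed, there is a group with a finite
$2$-dimensional classifying space and regular prefix-closed normal forms
that is not stackable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Automatic structures and finite convergent rewriting systems both solve
the word problem by finite state methods. Brittenham, Hermiller and
Holt~\cite{bhh} introduced autostackability as a common framework for the
two. The class has since been shown to contain Stallings' group that is
not of type $FP_3$~\cite{bhj}, Thompson's group $F$~\cite{cghjs}, and the
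fundamental groups of all closed~\cite{bhs} and all compact~\cite{gl}
$3$-manifolds. In this paper we ask how general a rewriting procedure can
be and still force autostackability.

Let $\Gamma$ be the Cayley graph of a group $G$ over a finite
inverse-closed generating set $A$, and let $e_{g,a}$ be the directed edge
labeled $a$ that starts at $g$. Given a spanning tree $T$ of $\Gamma$,
write $y_g$ for the label of the geodesic in $T$ from $1$ to $g$.

\begin{definition}\label{def:as}
A \emph{bounded flow function} for $T$ assigns to each directed edge $e$
a path $\Phi(e)$ with the same endpoints, of uniformly bounded length, so
that $\Phi(e)=e$ for $e$ in $T$, and there is no infinite sequence
$e_1,e_2,\dots$ of edges outside $T$ with each $e_{i+1}$ on $\Phi(e_i)$.
The group $G$ is \emph{stackable} if such $A,T,\Phi$ exist. It is
\emph{autostackable} if they can be chosen so that the language
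$\{y_g \mid \Phi(e_{g,a}) \text{ has label } w\}$ is regular for all
$a\in A$ and $w\in A^*$.
\end{definition}

This is the description in~\cite[Proposition~1.2]{bhh}, since the graph
of a finite-valued function is synchronously regular exactly when its
fibers are regular. The two main theorems of~\cite{bhh} state that a
group is autostackable if it is asynchronously automatic with
prefix-closed normal forms (Theorem~4.1 there), and that it is
autostackable if and only if it has a synchronously regular bounded
convergent prefix-rewriting system (Theorem~5.3(2)). Here \emph{bounded}
means that each rule changes only a suffix of bounded length.
DeClerk~\cite{declerk} showed that boundedness can be exchanged for the
assumption that the rules do not increase weight. This is the closest
earlier result known to us.

The following notion covers all of these situations. A relation $K$
between words is \emph{context-free} if the language
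$\{u\,\$\,v^{\rev}\mid (u,v)\in K\}$ is context-free, where $v^{\rev}$ is
$v$ written backward. Every relation accepted by a two-tape finite
automaton, deterministic or not, is context-free.

\begin{definition}\label{def:ms}
Let $A$ be a finite monoid generating set for $G$, and let
$\nf\subseteq A^*$ be any set of normal forms. A \emph{multiplier system}
consists of relations $M_a$, one for each $a\in A$, such that
\begin{itemize}
\item each element of $M_a$ has the form $(y,\,y'\#z)$ with $y,y'\in\nf$,
$z\in A^*$ and $ya=_G y'z$, and
\item each $y\in\nf$ is the first entry of at least one element of $M_a$.
\end{itemize}
The system is \emph{context-free} if every $M_a$ is. It is
\emph{terminating} if there is no infinite sequence of moves
\[
y\#aw\ \ra\ y'\#zw \qquad \bigl((y,y'\#z)\in M_a,\ w\in A^*\bigr).
\]
\end{definition}

A multiplier of an automatic structure returns the normal form of $ya$ at
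once. A multiplier in this sense may instead return some normal form $y'$
together with an arbitrarily long list $z$ of multiplications still to be
done.

Section~\ref{sec:bkgd} fixes notation and proves three preliminary
lemmas. Section~\ref{sec:main} contains the main result.

\smallskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\em A finitely generated group is autostackable if and only if it has a
terminating context-free multiplier system.}
\smallskip

In Section~\ref{sec:rs} we specialize this theorem. Taking every $z$ to
be empty shows that all asynchronously automatic groups are autostackable
(Corollary~\ref{cor:asa}). For prefix-rewriting systems, boundedness,
synchrony and DeClerk's weight condition can all be dropped.

\smallskip
\noindent{\bf Theorem~\ref{thm:prs}.}
{\em For a finitely generated group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is autostackable.
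\item $G$ has a rational convergent prefix-rewriting system.
\item $G$ has a context-free convergent prefix-rewriting system whose
irreducible words form a regular language.
\item $G$ has a context-free convergent prefix-rewriting system in which
all proper prefixes of left hand sides are irreducible.
\end{enumerate}}
\smallskip

An autostackable group is finitely presented and has regular normal
forms. The strongest statement one could hope for is that these two
conditions suffice, with no hypothesis on multiplication.
Bodart~\cite{bodart} found a finitely presented group with solvable word
problem that is not autostackable, but the reason in his example is that
there are no regular normal forms. In Section~\ref{sec:ex} we show that
the two conditions do not suffice, and that Theorems~\ref{thm:main}
and~\ref{thm:prs} fail at the next level of the Chomsky hierarchy.

\smallskip
\noindent{\bf Theorem~\ref{thm:ex}.}
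{\em There is a group that has a finite $2$-dimensional classifying space
and a regular prefix-closed set $\nf$ of normal forms, but is not
stackable. Over $\nf$ it has a terminating context-sensitive multiplier
system and a context-sensitive convergent prefix-rewriting system.}
\smallskip

Three questions are left open. Our construction enlarges the generating
set, so it does not decide whether autostackability depends on the
generating set (see~\cite{bhs}). We do not know whether the regularity
hypothesis can be removed from Theorem~\ref{thm:prs}(3). Nor do we know
whether a stackable group with regular normal forms must be
autostackable.

\section{Notation and background}\label{sec:bkgd}

A generating set for $G$ is a finite alphabet $A$ with a surjective
monoid homomorphism $\pi:A^*\ra G$. As in~\cite{bhh}, different letters
may represent the same element; Proposition~\ref{prop:strict} deals with
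the stricter convention. We write $\ew$ for the empty word, $l(w)$ for
the length of $w$, and $u=_Gv$ when $\pi(u)=\pi(v)$. Standard facts about
languages and transducers can be found in~\cite{berstel,hu}.

\subsection{Normal forms and trees}

A set $\nf=\{y_g\mid g\in G\}$ of \emph{normal forms} contains exactly
one word $y_g$ for each $g$. A subset $Z\subseteq G$ is
\emph{$\nf$-regular} if $\{y_g\mid g\in Z\}$ is a regular language. A
function with finitely many values is $\nf$-regular if its fibers are.
Prefix-closed sets of normal forms correspond to spanning trees $T$ of
the Cayley graph, and $d_T$ denotes distance in $T$.

\begin{lemma}\label{lem:local}
Let $\nf$ be a regular prefix-closed set of normal forms with tree $T$,
let $Z$ be $\nf$-regular, and let $w$ be a word. The set of $g$ for which
$w$ labels a geodesic in $T$ from $g$ to a point of $Z$ is $\nf$-regular.
\end{lemma}

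\begin{proof}
We may assume that $w$ is freely reduced. The condition says that for one
of the finitely many factorizations $w=w_1^{-1}w_2$ we have $y_g=yw_1$,
where $yw_2$ is the normal form of an element of $Z$. Regular languages
are closed under quotients, products and Boolean operations.
\end{proof}

For words $u,v$ with longest common prefix $p$, put
$\delta(u,v)=l(u)+l(v)-2l(p)$. The fact that regular normal forms can be
made prefix-closed by changing generators is, to our knowledge, due to
Gilman~\cite{gilman87}. We need the following precise form.

\begin{lemma}\label{lem:tree}
Let $\nf=\{y_g\}$ be a regular set of normal forms for $G$. There are a
finite inverse-closed generating set $S\subseteq G\setminus\{1\}$ and a
regular prefix-closed set $\nf'$ of normal forms over $S$, with tree $T$,
such that
\begin{itemize}
\item[(a)] every $\nf$-regular set is $\nf'$-regular, and
\item[(b)] $d_T(g,g')\le\delta(y_g,y_{g'})+l(y_1)$ for all $g,g'\in G$.
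\end{itemize}
\end{lemma}

\begin{proof}
Replacing $y_1$ by $\ew$ does not change the $\nf$-regular sets, and
changes $\delta$ by at most $l(y_1)$. So assume that $y_1=\ew$.

The prefixes of words in $\nf$ form a tree $P$ with edges $\{u,ub\}$ and
metric $\delta$. For $u\in P$ let $x_u$ be the shortlex least word with
$ux_u\in\nf$, and put $\kappa(u)=\pi(ux_u)$. The word $x_u$ depends only
on the state reached by $u$ in a deterministic automaton for $\nf$. If
$x_u=bx$, then $x_{ub}=x$. Hence $\kappa^{-1}(g)$ is a segment of $P$,
consisting of all sufficiently long prefixes of $y_g$. Collapsing these
segments gives a tree $T$ with vertex set $G$, and (b) holds.

An edge $\{u,ub\}$ that is not collapsed joins $\kappa(u)$ to
$\kappa(u)s$, where $s=\pi(x_u)^{-1}\pi(bx_{ub})\neq1$ depends only on
$b$ and the state of $u$. Let $S$ consist of these finitely many elements
and their inverses. Then $T$ is a spanning tree of the Cayley graph over
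$S$. The new normal form of $g$ is computed from $y_g$ by a finite
transducer, which outputs $s$ at each edge that is not collapsed.
Transducers take regular languages to regular languages, so $\nf'$ is
regular and (a) holds.
\end{proof}

\subsection{Rational and context-free relations}

A \emph{transducer} is a finite directed graph with an initial state, a
set of accept states, and edges labeled by pairs (input word, output
word). The pairs labeling paths from the initial state to an accept state
form a \emph{rational relation}. Synchronously and asynchronously regular
relations are rational. A rational relation is context-free and has
regular domain. The next lemma adapts an argument of
Gilman~\cite[Section~7]{gilman02}.

\begin{lemma}\label{lem:linear}
Let $K$ be a context-free relation such that $(u,v),(u',v)\in K$ implies
$u=u'$. Then $K$ contains a rational relation with the same domain.
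\end{lemma}

\begin{proof}
Assume that $K$ is nonempty, and take a grammar for
$\{u\$v^{\rev}\mid(u,v)\in K\}$ in Chomsky normal form with no useless
nonterminals. For each nonterminal, either all of the words it derives
contain $\$$, or none do. Call it \emph{marked} or \emph{unmarked}
accordingly. For each unmarked $X$ fix a word $w_X$ that it derives.

If $X$ occurs to the left of $\$$ in a derivation, then replacing the
word derived from that occurrence by $w_X$ leaves $v$ unchanged. By
hypothesis it leaves $u$ unchanged too. So we may require every maximal
unmarked subtree of a derivation to yield its chosen word, without
changing the domain.

The resulting relation is accepted by a transducer whose states are the
marked nonterminals, with the start symbol as initial state. A production
$Y\ra XY'$ gives an edge from $Y$ to $Y'$ labeled $(w_X,\ew)$, a
production $Y\ra Y'X$ gives one labeled $(\ew,w_X^{\rev})$, and $Y$ is an
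accept state if $Y\ra\$$ is a production.
\end{proof}

\section{Multiplier systems}\label{sec:main}

\begin{theorem}\label{thm:main}
A finitely generated group is autostackable if and only if it has a
terminating context-free multiplier system.
\end{theorem}

The proof cuts each application of a rule into cells of bounded size,
along edges that record the state of a transducer. The device of
completing a partial run to an accepted pair comes from the proof
of~\cite[Theorem~4.1]{bhh}. Two further points arise here. The transducer
is nondeterministic, so its runs must be chosen coherently. Its output
also contains further multiplications, and the cells of all these
multiplications must be ordered together.

\begin{proof}
Suppose first that $G$ is autostackable. Let $M_a$ contain
$(y_g,y_{ga}\#)$ if $e_{g,a}$ lies in the tree, and otherwise
$(y_g,y_g\#z)$, where $z$ labels $\Phi(e_{g,a})$. These relations are
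rational, since the output differs from the input in a bounded suffix
that depends regularly on the input. View $y\#w$ as the path labeled $w$
from $\pi(y)$. A move either deletes the first edge $e$ of this path or,
if $e$ is outside the tree, replaces it by $\Phi(e)$. By K\"onig's lemma
the system terminates.

Conversely, let $(M_a)_{a\in A}$ be a terminating context-free multiplier
system over $\nf$.

\smallskip\noindent{\em Step 1: Choosing runs.}
In a pair $(y,y'\#z)\in M_a$ the word $y$ is the normal form of
$\pi(y'z)\pi(a)^{-1}$, so Lemma~\ref{lem:linear} applies. It gives a
transducer that accepts a subset of $M_a$ with domain $\nf$. In
particular $\nf$ is regular; fix $S$, $\nf'$ and $T$ as in
Lemma~\ref{lem:tree}. We may assume that each edge of each transducer
reads at most one letter, that each state lies on an accepting path, and
that the state sets are disjoint. Let $Q$ be their union.

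Let $Q_a(u)$ be the set of states of the transducer for $a$ that are
reached from its initial state with input $u$. For $b\in A$ the set
$Q_a(ub)$ is determined by $Q_a(u)$ and $b$, so $Q_a(u)$ is computed from
$u$ by a finite automaton. A \emph{rung} is a pair $(u,q)$ with
$q\in Q_a(u)$ for some $a$.

For each rung we choose a path $\gamma(u,q)$ from the initial state to
$q$ with input $u$, and write $o(u,q)$ for its output. When $u=\ew$ the
choice is arbitrary. For a rung $(ub,q)$, choose $p\in Q_a(u)$ and a path
from $p$ to $q$ with input $b$, in a way that depends only on
$(Q_a(u),b,q)$. Append this path to $\gamma(u,p)$.

For $y\in\nf$ choose an accept state $f(y,a)\in Q_a(y)$ that depends only
on $Q_a(y)$. This selects one rule $(y,o(y,f(y,a)))\in M_a$ for each $y$
and $a$. Let $n(e_{g,a})$ be the number of moves that the selected rules
use to take $y_g\#a$ to $y_{ga}\#$. It is finite by termination. If the
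first move gives $y'\#z$, and $e_1,\dots,e_j$ is the path labeled $z$
from $\pi(y')$, then
\begin{equation}\label{eq:n}
n(e_{g,a})=1+n(e_1)+\dots+n(e_j).
\end{equation}

\smallskip\noindent{\em Step 2: Rungs as edges.}
For each state $q$ of the transducer for $a$, fix a path from $q$ to an
accept state, with label $(u_q,w_q)$. Take the trivial path if $q$ is an
accept state. Let $z_q$ be the longest suffix of $w_q$ that does not
contain $\#$.

For a rung $(u,q)$ the pair $(uu_q,\,o(u,q)w_q)$ lies in $M_a$. So we can
write
\[
o(u,q)\,w_q=v(u,q)\,\#\,t(u,q)\,z_q ,
\]
where $uu_q$ and $v(u,q)$ lie in $\nf$ and $uu_qa=_Gv(u,q)t(u,q)z_q$.
Introduce a new letter $c_q$ that represents $\pi(a)\pi(z_q)^{-1}$. It
labels an edge
\[
E(u,q)\quad\text{from}\quad \pi(uu_q)\quad\text{to}\quad
\pi\bigl(v(u,q)\,t(u,q)\bigr).
\]
The label of this edge determines $q$, and its initial vertex then
determines $u$. So different rungs give different edges.

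Call these \emph{rung edges}, and the edges labeled by $A$, the
\emph{main edges}. Let $m(u,q)$ be the largest value of $n$ on the path
labeled $t(u,q)$ from $\pi(v(u,q))$, or $0$ if this path is empty. Give
the main edges the \emph{ranks}
\[
r(e_{g,a})=(n(e_{g,a}),\,0),\qquad r(E(u,q))=(m(u,q),\,l(u)+1),
\]
and order $\mathbb N^2$ lexicographically.

\smallskip\noindent{\em Step 3: Routes.}
A \emph{jump} is an ordered pair of vertices $(g,g')$ with
$d_T(g,g')\le k$, for a constant $k$ fixed below. Its
\emph{displacement} is $g^{-1}g'$. To each main edge we assign a
\emph{route} with the same endpoints, made of jumps and of main edges of
smaller rank.

(i) The route of $e_{g,a}$ is the single edge $E(y_g,q)$, where
$q=f(y_g,a)$. The endpoints agree because $u_q=w_q=\ew$, and the rank is
smaller by~\eqref{eq:n}.

(ii) The route of $E(\ew,q)$ is the jump from $\pi(u_q)$ to
$\pi(v(\ew,q))$, followed by the path labeled $t(\ew,q)$. The edges of
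this path have rank at most $(m(\ew,q),0)$.

(iii) Suppose that $\gamma(ub,q)$ is $\gamma(u,p)$ followed by a path
with output $\beta$. The route of $E(ub,q)$ begins with the jump from
$\pi(ubu_q)$ to $\pi(uu_p)$ and the edge $E(u,p)$. It continues in one of
two ways.
\begin{itemize}
\item If $o(u,p)$ contains $\#$, then $v(ub,q)=v(u,p)$ and
$t(ub,q)=t(u,p)\beta$. The route ends with the path labeled $\beta$.
\item Otherwise $t(u,p)=\ew$. The words $v(u,p)$ and $v(ub,q)$ are
obtained from $o(u,p)$ by appending the parts of $w_p$ and of $\beta w_q$
that precede $\#$, and $t(ub,q)$ is determined by $\beta$ and $q$. The
route ends with the jump from $\pi(v(u,p))$ to $\pi(v(ub,q))$ and the
path labeled $t(ub,q)$.
\end{itemize}
In both cases $m(u,p)\le m(ub,q)$, so $E(u,p)$ has smaller rank than
$E(ub,q)$. The $A$-edges of the route have rank at most $(m(ub,q),0)$.

Only finitely many $p$, $q$ and $\beta$ occur. So each pair of vertices
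used as a jump has normal forms in $\nf$ at bounded $\delta$-distance,
and by Lemma~\ref{lem:tree}(b) a suitable $k$ exists.

The sequence of labels and displacements along a route depends only on
$Q_a(y_g)$ in case (i), only on $q$ in case (ii), and only on
$(Q_a(u),b,q)$ in case (iii). Moreover, $g$ is the initial vertex of a
rung edge labeled $c_q$ exactly when $y_g=uu_q$ with $q\in Q_a(u)$.
Hence, for each label, the set of initial vertices of main edges with
that label is $\nf$-regular, and this sequence is an $\nf$-regular
function on it. By Lemma~\ref{lem:tree}(a) both are $\nf'$-regular.

\smallskip\noindent{\em Step 4: The flow function.}
For each of the finitely many displacements $d$ that occur, introduce a
letter $j_d$ representing $d$. Let $B$ be the disjoint union of $S$, $A$,
the letters $c_q$, the letters $j_d$, and new formal inverses for the
last three families. Then $T$ is a spanning tree of the Cayley graph over
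$B$. Define $\Phi$ as follows.
\begin{enumerate}
\item An edge of $T$ is fixed.
\item An edge labeled $j_d$ from $g$, with $d_T(g,gd)\le k$, is sent to
the geodesic in $T$ between its endpoints.
\item A main edge is sent to its route, with each jump traversed along
the corresponding edge labeled $j_d$.
\item Any other edge is sent to the path labeled by a fixed word over $A$
that represents its label.
\end{enumerate}
These paths have bounded length. Edges of type (4) flow to type (3), and
edges of type (2) flow into $T$. An edge of type (3) flows to edges of
type (2) and to edges of type (3) of smaller rank. Since $\mathbb N^2$ is
well ordered, $\Phi$ is a bounded flow function. By Lemma~\ref{lem:local}
and Step~3, the label of $\Phi(e_{g,b})$ is an $\nf'$-regular function of
$g$ for each $b\in B$. Thus $G$ is autostackable.
\end{proof}

Some authors~\cite{bhj} require generators to be distinct nontrivial
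elements of the group. The construction can be adjusted to this
convention.

\begin{proposition}\label{prop:strict}
If $G$ has a terminating context-free multiplier system over an alphabet
$A$ on which $\pi$ is injective, then $G$ is autostackable over a subset
of $G\setminus\{1\}$.
\end{proposition}

\begin{proof}
We modify the rung edges so that each main edge is determined by its
ordered pair of endpoints. Root $T$ at $1$ and put $J=|A|+|Q|$. At most
$J$ main edges end at any vertex. Enlarging $k$, treat as jumps the
finitely many rung edges that start at depth less than $J$.

List the remaining rung edges in shortlex order of the $\nf'$-normal
forms of their initial vertices, breaking ties by label. Take each such
edge $E$ in turn, say from $g$ to $g'$. Among the $J+1$ ancestors of $g$
at distance $0,\dots,J$, let $\sigma(E)$ be the nearest one that is not
the initial vertex of an $A$-edge ending at $g'$, and is not $\sigma(E')$
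for an earlier $E'$ ending at $g'$.

These choices are regular. To see this, let $\rho(x)$ record the values
of $\sigma$, relative to $x$, on all rung edges that start at most $J$
levels below $x$ (including at $x$). There are finitely many possible
records. If $x'$ is a child of $x$, the entries of $\rho(x')$ not given
by $\rho(x)$ concern edges that start exactly $J$ levels below $x'$.
Their candidate vertices lie at or below $x'$, so every edge competing
with them starts at most $J$ levels below $x'$. Whether two such edges
have the same terminal vertex depends only on their labels and their
positions relative to $x'$. Thus $\rho(x')$ is determined by $\rho(x)$,
the letter leading to $x'$, and the pattern of vertices and rung edges in
the first $J$ levels below $x'$. That pattern is an $\nf'$-regular
function of $x'$ by Lemma~\ref{lem:local}, so $\rho$ is $\nf'$-regular.

Now replace $E$ by an edge from $\sigma(E)$ to $g'$ of the same rank.
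Begin its route with the jump from $\sigma(E)$ to $g$. Wherever $E$
occurred in a route, use the jump from $g$ to $\sigma(E)$ and then the
new edge. A rung edge in a route always starts within bounded
$T$-distance of the start of that route. So by Lemma~\ref{lem:local} the
new routes are still regular functions of their initial vertices.

Take as generators $S$, the nontrivial elements represented by main edges
and jumps in these routes or by letters of $A$, and their inverses. Send
an edge whose endpoints are at $T$-distance at most $k$ to the geodesic
in $T$. Send any other main edge to its route, and any remaining edge to
a fixed word over $A$, omitting trivial steps in both cases. The argument
of Step~4 applies without change.
\end{proof}

\section{Asynchronously automatic groups and rewriting systems}
\label{sec:rs}

An asynchronously automatic group has a set of normal forms for which
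each relation $\{(y_g,y_{ga})\mid g\in G\}$ is rational
(see~\cite[Chapter~7]{echlpt}).

\begin{corollary}\label{cor:asa}
Every asynchronously automatic group is autostackable.
\end{corollary}

\begin{proof}
The relations $M_a=\{(y_g,y_{ga}\#)\}$ are rational, and every move
shortens the word to the right of $\#$. Apply Theorem~\ref{thm:main}.
\end{proof}

A \emph{convergent prefix-rewriting system} for $G$ is a set
$R\subseteq A^*\times A^*$ of pairs $(u,v)$ with $u=_Gv$, such that the
rewritings $uw\ra vw$ admit no infinite sequence and the irreducible
words are a set of normal forms. These normal forms are prefix-closed,
and so include $\ew$.

\begin{theorem}\label{thm:prs}
For a finitely generated group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is autostackable.
\item $G$ has a rational convergent prefix-rewriting system.
\item $G$ has a context-free convergent prefix-rewriting system whose
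irreducible words form a regular language.
\item $G$ has a context-free convergent prefix-rewriting system in which
all proper prefixes of left hand sides are irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
For a system $R$, let $D$ be its set of left hand sides and
$\nf=A^*\setminus DA^*$ its set of irreducible words.

By~\cite[Theorem~5.3(2)]{bhh}, an autostackable group has a synchronously
regular convergent prefix-rewriting system, so (1) implies (2). A
rational relation has regular domain, so (2) implies (3).

Given (3), discard the rules whose left hand sides are not in the regular
language $\nf A$. The remaining system is context-free and terminating.
It has the same irreducible words, since the shortest reducible prefix of
any reducible word is one of its left hand sides. This gives (4).

Assume (4). For $a\in A$ the relation $K_a=\{(y,v)\mid(ya,v)\in R\}$ is
context-free. In each pair $y$ is the normal form of
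$\pi(v)\pi(a)^{-1}$, so by Lemma~\ref{lem:linear} the domain of $K_a$ is
regular. Hence $D$ and $\nf$ are regular, and
\[
M_a=\{(y,\,ya\#)\mid ya\in\nf\}\ \cup\ \{(y,\,\#v)\mid (y,v)\in K_a\}
\]
is context-free. If $y\in\nf$ and $ya\notin\nf$, then $ya\in D$, so $M_a$
has domain $\nf$. A move of the first kind shifts $\#$ one place to the
right. A move of the second kind becomes an $R$-rewriting when $\#$ is
erased. So the multiplier system terminates, and Theorem~\ref{thm:main}
gives (1).
\end{proof}

This also extends~\cite[Corollary~5.4]{bhh} from finite to infinite
rewriting systems, in which rules may be applied anywhere in a word.

\begin{corollary}\label{cor:crs}
Suppose that $G$ has a convergent rewriting system $R$ over a finite
alphabet. If $R$ is rational, or if $R$ is context-free and all proper
prefixes of its left hand sides are irreducible, then $G$ is
autostackable.
\end{corollary}

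\begin{proof}
In either case the set $D$ of left hand sides is regular; in the second
case this follows from Lemma~\ref{lem:linear} as above. The convergent
prefix-rewriting system $\{(wu,wv)\mid w\in A^*,\ (u,v)\in R\}$ is
context-free, and its set of irreducible words is
$A^*\setminus A^*DA^*$. Apply Theorem~\ref{thm:prs}.
\end{proof}

\section{Regular normal forms versus autostackability}\label{sec:ex}

A relation $K$ is \emph{context-sensitive} if
$\{u\$v^{\rev}\mid(u,v)\in K\}$ is accepted in nondeterministic linear
space.

\begin{theorem}\label{thm:ex}
There is a group that has a finite $2$-dimensional classifying space and
a regular prefix-closed set $\nf$ of normal forms, but is not stackable.
Over $\nf$ it has a terminating context-sensitive multiplier system and a
context-sensitive convergent prefix-rewriting system.
\end{theorem}

The example is a Bestvina--Brady group. The topology of its defining
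complex obstructs stackability, and a special choice of triangulation
provides the normal forms.

\subsection{The group}

Let $\Delta$ be the presentation complex of
$\langle x,y\mid xyx^{-1}y^{-2},\ x\rangle$. It is simply connected and
has Euler characteristic $1$, so it is contractible. Triangulate
$\Delta$ so that some triangle lies in the interior of the $2$-cell
attached along $x$. Cut each triangle into three squares by joining its
barycenter to the midpoints of its sides. The $1$-skeleton is now a
connected bipartite graph. Its parts are the set $U$ of midpoints and the
set $V$ of all other vertices.

If this graph is not complete bipartite, some $u\in U$ and $v\in V$ are
at distance $3$. Add an edge from $u$ to $v$, and a square bounded by
this edge and a path of length $3$. This is an elementary expansion.
Repeat until the $1$-skeleton is complete bipartite. Finally, cut each
square into four triangles by a central vertex $c$. The neighbors of $c$
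form two-element sets $U_c\subseteq U$ and $V_c\subseteq V$.

The result is a contractible $2$-dimensional flag complex $L$. Fix a
triangle $\theta$ of $L$ in the interior of the $2$-cell attached along
$x$. Then $L\setminus\operatorname{int}\theta$ is homotopy equivalent to
the presentation complex of $\langle x,y\mid xyx^{-1}y^{-2}\rangle$, with
$\partial\theta$ corresponding to $x^{\pm1}$.

Let $A_L$ be the right-angled Artin group on $L$, let $h:A_L\ra\Z$ send
every vertex of $L$ to $1$, and put $G=\ker h$. Extend $h$ affinely over
the universal cover $Z$ of the Salvetti complex of $A_L$, and let
$X=h^{-1}(0)$. This is a $2$-complex with vertex set $G$ and triangular
$2$-cells, on which $G$ acts freely and cocompactly. Bestvina and Brady
show that the ascending and descending links in $Z$ are copies of $L$,
and that $Z$ is obtained from $X$, up to homotopy, by coning off these
links~\cite[Sections~2 and~5]{bb}. Since $L$ and $Z$ are contractible, so
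is $X$. Thus $G\backslash X$ is a finite $2$-dimensional classifying
space for $G$.

\subsection{Normal forms}

\begin{lemma}\label{lem:nf}
The group $G$ has a regular set of normal forms.
\end{lemma}

\begin{proof}
The group $A_L$ is the multiple HNN extension of $P=F(U)\times F(V)$ in
which each central vertex $c$ centralizes $P_c=F(U_c)\times F(V_c)$.
Choose $u_c\in U_c$, and use $t_c=cu_c^{-1}\in G$ as stable letter in
place of $c$. Both associated subgroups are still $P_c$.

Let $T_c$ be a set of representatives of the cosets $pP_c$ in $P$, with
$1\in T_c$. By the normal form theorem for HNN
extensions~\cite[Chapter~IV]{ls}, each element of $A_L$ is uniquely a
product
\[
r_1t_{c_1}^{\epsilon_1}\cdots r_nt_{c_n}^{\epsilon_n}\,p
\qquad(r_i\in T_{c_i},\ \epsilon_i=\pm1,\ p\in P)
\]
with no segment $t_c^{\epsilon}\cdot1\cdot t_c^{-\epsilon}$. If all $T_c$
lie in $G$, this product lies in $G$ exactly when $p$ does. So it
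suffices to find regular languages of unique representatives for $P\cap
G$ and for such transversals $T_c$, with $\ew$ representing $1$. We use
the letters $(uv^{-1})^{\pm1}$ for $u\in U$ and $v\in V$.

Fix $u\in U$ and $v\in V$. Given reduced words $w\in F(U)$ and
$w'\in F(V)$, replace each generator $u'$ in $w$ by the letter
$u'v^{-1}$, replace each generator $v'$ in $w'$ by the letter
$v'u^{-1}$, and concatenate the results. The word $[w,w']$ so obtained
represents
\[
\bigl(w\,u^{-h(w')},\ v^{-h(w)}\,w'\bigr)\in P\cap G .
\]

For $T_c$, take $u=u_c$. Let $w$ range over the reduced words not ending
in $U_c^{\pm1}$, and $w'$ over those not ending in $V_c^{\pm1}$. The
first coordinate of a coset of $P_c$ determines $w$, and the second then
determines $w'$. So each coset is represented exactly once.

For $P\cap G$, let $w$ range over the reduced words not ending in
$u^{\pm1}$, and $w'$ over all reduced words. Given
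$(p_1,p_2)\in P\cap G$, the coset $p_1\langle u\rangle$ determines $w$,
and $p_2$ then determines $w'$. The element represented by $[w,w']$
differs from $(p_1,p_2)$ by a power of $u$. Both lie in $\ker h$, so they
are equal.

In each case the words $[w,w']$ form a regular language.
\end{proof}

\subsection{Failure of stackability}

Stackable groups are tame combable~\cite{bh}, and Mihalik and
Tschantz~\cite{mt} relate tame combings to finite generation of the
fundamental groups of complements of compact sets. We prove the special
case that we need directly. Let $\tau$ be a $2$-cell of $X$, and put
$Y=X\setminus\operatorname{int}\tau$.

\begin{lemma}\label{lem:fg}
If $G$ is stackable, then $\pi_1(Y)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\Gamma,T,\Phi$ be as in Definition~\ref{def:as}. Choose a
$G$-equivariant map $f:\Gamma\ra X^{(1)}$ that is the identity on $G$.
For an edge $e$ of $\Gamma$ from $g$ to $g'$, let $[e]\in\pi_1(Y,1)$ be
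the class of $f(y_g\,e\,y_{g'}^{-1})$. It is trivial if $e$ lies in $T$.

The loops $f(e\,\Phi(e)^{-1})$ are translates of finitely many loops. Fix
a null-homotopy in $X$ for each of the latter. Since $G$ permutes the
$2$-cells freely, only finitely many translates of these null-homotopies
use $\tau$. So, with finitely many exceptions, $[e]$ is the product of
the classes of the edges of $\Phi(e)$. By well-founded induction the
exceptional classes generate $f_*\pi_1(\Gamma)$.

The group $\pi_1(Y)$ is generated by the loops
$f(y_g)\,\varepsilon\,f(y_{g'})^{-1}$, where $\varepsilon$ is an edge of
$X$ from $g$ to $g'$. Each $\varepsilon$ is homotopic in $X$ to the image
of a path in $\Gamma$, and the homotopies can be chosen equivariantly.
Again only finitely many use $\tau$. So all but finitely many of these
generators lie in $f_*\pi_1(\Gamma)$.
\end{proof}

The next proof uses the scaled copies of $L$ in $X$, which come from the
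sheets of~\cite{bb}.

\begin{lemma}\label{lem:notfg}
For a suitable $\tau$, the group $\pi_1(Y)$ is not finitely generated.
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3$ be the vertices of $\theta$, and let $\tau$ have
vertices $1$, $a_1^{-1}a_2$ and $a_1^{-1}a_3$. For $m\ge1$ put
$g_m=a_1^{-1}(a_1a_2a_3)^{-m}$, so that $h(g_m)=-(3m+1)$. Each simplex of
$L$ spans a positive orthant in $Z$ based at $g_m$. These orthants form a
cone on $L$, which is embedded because exponent sums separate its points.
The cone meets $X$ in a subcomplex $L_m$. This is a copy of $L$ in which
each triangle has been cut into $(3m+1)^2$ small triangles.

In the orthant of $\theta$, the vertices of $\tau$ have coordinates
$(m+1,m,m)$, $(m,m+1,m)$ and $(m,m,m+1)$. So $\tau$ lies in the interior
of the copy of $\theta$ in $L_m$, with the same orientation for all $m$.
Hence $Y_m=L_m\setminus\operatorname{int}\tau$ is homotopy equivalent to
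the presentation complex of $\langle x,y\mid xyx^{-1}y^{-2}\rangle$, and
$x$ corresponds to $\partial\tau$ with an orientation independent of $m$.

Since $X$ is a contractible $2$-complex, $H_2(Y)=0$, and $H_1(Y)$ is
infinite cyclic, generated by $\partial\tau$. Let $\widetilde Y$ be the
corresponding infinite cyclic cover, and let $s$ be the deck
transformation given by $x$. The rational cellular chains $C_*$ of
$\widetilde Y$ form a complex of free modules over
$\Lambda=\Q[s,s^{-1}]$. We have $H_2(C_*)=0$. Indeed, a nonzero
$2$-cycle, divided by the largest possible power of $s-1$, would project
to a nonzero rational $2$-cycle of $Y$.

In the infinite cyclic cover of the presentation complex, the boundary of
the $2$-cell $xyx^{-1}y^{-2}$ is $s-2$ times a lift of $y$. By homotopy
invariance of homology with local coefficients, the complex
$\overline C_*=C_*/(s-2)C_*$ therefore has a nonzero $2$-cycle $\zeta_m$
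supported on $Y_m$. An edge interior to a large triangle of $L_m$ lies on
exactly two small triangles of $L_m$, and their incidence coefficients in
$\overline C_*$ are nonzero. If one of the two is in the support of
$\zeta_m$, so is the other. The support thus contains an entire large
triangle, and has at least $(3m+1)^2$ cells. The $\zeta_m$ therefore span
an infinite-dimensional space, and $H_2(\overline C_*)$ is
infinite-dimensional over $\Q$.

The exact sequence
\[
0=H_2(C_*)\longrightarrow H_2(\overline C_*)\longrightarrow H_1(C_*)
\xrightarrow{\ s-2\ }H_1(C_*)
\]
shows that the submodule of $H_1(C_*)$ annihilated by $s-2$ is
infinite-dimensional. If $\pi_1(Y)$ were finitely generated, then
$H_1(C_*)$ would be finitely generated over the Noetherian ring
$\Lambda$. That submodule would then be finitely generated over
$\Lambda/(s-2)=\Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
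By Lemmas~\ref{lem:fg} and~\ref{lem:notfg}, $G$ is not stackable. By
Lemmas~\ref{lem:nf} and~\ref{lem:tree}, it has a regular prefix-closed
set $\nf=\{y_g\}$ of normal forms. The relations $\{(y_g,y_{ga}\#)\}$
form a terminating multiplier system. The rules $(y_ga,y_{ga})$ with
$y_ga\notin\nf$ form a convergent prefix-rewriting system, since each
rewriting reduces the number of letters after the longest irreducible
prefix.

Membership in these relations is decided by checking regular conditions
and one equation in $A_L$, whose length is linear in that of the input. A
word represents $1$ in $A_L$ if and only if it can be reduced to $\ew$ by
exchanging adjacent commuting letters and cancelling inverse
pairs~\cite{hm}. This takes nondeterministic linear space, so the
relations are context-sensitive.
\end{proof}

\end{document}
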